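# A short proof of Spadaro's theorem on the Noetherian type of box products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spadaro proved that, under Chang's Conjecture for $\aleph_\omega$, the countably supported box power $Y^{\aleph_\omega}$ of a regular space with a dense set of $P_{\omega_1}$-points has Noetherian type at least $\aleph_2$. His proof relies on PCF theory. We give a short proof from the definitions. It needs no regularity, uses only one $P_{\omega_1}$-point in each factor, and allows the factors to differ. An independent appendix extends his theorem on $\kappa$-Suslin lines to all infinite $\kappa$, answering a question from the same paper.

## 1. Introduction

### Definitions

Throughout, $\lambda=\aleph_\omega$, and bases consist of non-empty open sets.

The *Noetherian type* $Nt(X)$, introduced by Peregudov [6], is the least infinite cardinal $\kappa$ such that $X$ has a base in which each member is contained in fewer than $\kappa$ members. Thus $Nt(X)\ge\aleph_2$ means that every base has a member with uncountably many supersets in that base.

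As in [8], a point is a *$P_{\omega_1}$-point* if the intersection of any family of at most $\aleph_1$ of its neighbourhoods has non-empty interior. The interior need not contain the point.

A *box* in $\prod_{\xi<\lambda}Y_\xi$ is a set $W=\prod_{\xi<\lambda}W(\xi)$ whose sides $W(\xi)\subseteq Y_\xi$ are non-empty and open, and whose *support*
$$\operatorname{supp}W=\{\xi<\lambda: W(\xi)\ne Y_\xi\}$$
is countable. The boxes form a base for the *countably supported box topology*. Inclusion between boxes is coordinatewise inclusion, so
$$W\subseteq U\quad\Longrightarrow\quad \operatorname{supp}U\subseteq\operatorname{supp}W. \tag{1}$$

*Chang's Conjecture for $\aleph_\omega$*, abbreviated CC, is the relation $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$. It says that every structure $(\lambda^+,\lambda,\dots)$ in a countable language has an elementary substructure whose universe $M$ satisfies $|M|=\aleph_1$ and $|M\cap\lambda|=\aleph_0$. It is consistent relative to large cardinals [4].

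### Previous results

Soukup [7] proved that $2^{\aleph_\omega}$, with the countably supported box topology, has Noetherian type at least $\aleph_2$ if CC holds and $\aleph_\omega^{\aleph_0}=\aleph_{\omega+1}$. Kojman, Milovich and Spadaro [3] studied this space further and proved in ZFC that its Noetherian type is at most $\aleph_4$. The main theorem of Spadaro's paper [8] generalizes Soukup's result. In that paper spaces have at least two points, and regular spaces are $T_1$.

**Theorem A** (Spadaro [8, Theorem 3.4]). *Assume CC. Let $Y$ be a regular space with a dense set of $P_{\omega_1}$-points, and give $X=Y^{\aleph_\omega}$ the countably supported box topology. Then $Nt(X)\ge\aleph_2$.*

The proof in [8] is the only proof of Theorem A that I know of. Most of it is devoted to finding a point that lies in $\aleph_{\omega+1}$ members of a given base and has only $P_{\omega_1}$-points as coordinates. This is done in [8, Lemma 3.3], by a four-claim argument about dense subspaces and regular open boxes. That argument uses two results of PCF theory:

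- Shelah's theorem that $\operatorname{cf}([\aleph_\omega]^{\omega},\subseteq)$ is regular;
- the existence of an $(\aleph_4,\aleph_1)$-sparse cofinal family in $[\aleph_\omega]^\omega$, proved in [3].

An elementary submodel of $H(\theta)$ is then used to finish.

### What is new

We prove the following stronger statement directly.

**Theorem 1.** *Assume CC. For each $\xi<\lambda$, let $Y_\xi$ be a topological space and let $p_\xi\in Y_\xi$ be a $P_{\omega_1}$-point that has an open neighbourhood $V_\xi\neq Y_\xi$. Give $X=\prod_{\xi<\lambda}Y_\xi$ the countably supported box topology.*

*Then every local base at $p=(p_\xi)_{\xi<\lambda}$ has $\aleph_1$ members whose intersection has non-empty interior. Consequently $Nt(X)\ge\aleph_2$.*

Theorem A is the special case $Y_\xi=Y$, $p_\xi=y$, $V_\xi=Y\setminus\{z\}$, where $y$ is any $P_{\omega_1}$-point and $z$ is any other point.

The simplification is that there is no need to search for a suitable point. We fix $p$ in advance, and a short diagonal argument shows that every local base at $p$ is large enough. This replaces the use of [8, Lemma 3.3] entirely. The two PCF results drop out with it, as do the hypotheses of regularity and density.

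The individual techniques are known. Soukup [7] works at a single point of $2^{\aleph_\omega}$ and uses the König-type diagonalization of Step 1 below. Step 2 is a standard use of CC; compare [7] and [1, Theorem 3.1]. Step 3 is the closing step of Spadaro's proof. The contribution here is that these three steps already give the whole theorem, in a stronger form and with no assumption on cardinal arithmetic.

## 2. Proof of Theorem 1

Let $\mathcal B$ be a local base at $p$. For each $B\in\mathcal B$ choose a box $W_B$ with $p\in W_B\subseteq B$, and let $S_B$ be its support.

**Step 1: $|\mathcal B|>\lambda$.** Otherwise $\mathcal B=\bigcup_{n<\omega}\mathcal B_n$ with $|\mathcal B_n|\le\aleph_n$. The set $\bigcup_{B\in\mathcal B_n}S_B$ has size at most $\aleph_n$, so we can pick $\xi_n<\lambda$ outside it. The box
$$U=\{x\in X: x(\xi_n)\in V_{\xi_n}\text{ for all }n<\omega\}$$
is a neighbourhood of $p$. Hence $W_B\subseteq B\subseteq U$ for some $n$ and some $B\in\mathcal B_n$. By (1), $\xi_n\in S_B$, contrary to the choice of $\xi_n$.

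**Step 2: one countable set includes $S_B$ for $\aleph_1$ many $B$.** By Step 1, choose distinct $B_\alpha\in\mathcal B$ for $\alpha<\lambda^+$. Since supports are countable, there are functions $f_n:\lambda^+\to\lambda$ with
$$S_{B_\alpha}\subseteq\{f_n(\alpha):n<\omega\}\qquad(\alpha<\lambda^+).$$
Apply CC to $(\lambda^+,\lambda,f_0,f_1,\dots)$. We obtain a set $M\subseteq\lambda^+$ of size $\aleph_1$, closed under every $f_n$, such that $A=M\cap\lambda$ is countable. Then $S_{B_\alpha}\subseteq A$ for all $\alpha\in M$.

**Step 3: these sets $B$ include a common box.** For $\xi\in A$, the sets $W_{B_\alpha}(\xi)$ with $\alpha\in M$ are at most $\aleph_1$ neighbourhoods of the $P_{\omega_1}$-point $p_\xi$. Choose a non-empty open set $G(\xi)$ contained in all of them. For $\xi\notin A$ all these sets equal $Y_\xi$, and we put $G(\xi)=Y_\xi$. Since $A$ is countable, $G=\prod_{\xi<\lambda}G(\xi)$ is a box, and
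$$\emptyset\ne G\subseteq W_{B_\alpha}\subseteq B_\alpha\qquad\text{for all }\alpha\in M.$$

This proves the first assertion. Given any base of $X$, apply it to the members containing $p$. A member of the base contained in $G$ then has at least $\aleph_1$ supersets in the base. Hence $Nt(X)\ge\aleph_2$. $\blacksquare$

## 3. The exact hypothesis needed

The proofs of Theorems 1 and A are now complete. As a by-product, the argument shows that the conclusion for general factors is equivalent to the conclusion for the two-point space. The equivalence of (a) and (c) below is due to [3]; we add (b).

**Proposition 2.** *In ZFC the following are equivalent.*

(a) *Every cofinal family in $([\lambda]^{\le\omega},\subseteq)$ has an uncountable subfamily with countable union.*

(b) *The conclusion of Theorem 1 holds for all $Y_\xi$, $p_\xi$, $V_\xi$ as in that theorem.*

(c) *The space $2^\lambda$, with the countably supported box topology, has Noetherian type at least $\aleph_2$.*

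*Proof.* (a)⇒(b). Use the notation of Section 2. For countable $C\subseteq\lambda$, the box $\{x: x(\xi)\in V_\xi\text{ for all }\xi\in C\}$ includes some $W_B$, so $C\subseteq S_B$ by (1). Thus the sets $S_B$ form a cofinal family. Now (a) gives the conclusion of Step 2, and Step 3 applies unchanged.

(b)⇒(c). Isolated points are $P_{\omega_1}$-points.

(c)⇒(a). Suppose $\mathcal D$ is a counterexample to (a). The sets $[s]=\{x\in2^\lambda:s\subseteq x\}$, for $s:D\to2$ and $D\in\mathcal D$, form a base because $\mathcal D$ is cofinal. If $[s]\subseteq[t]$ are members of this base, then $t$ is the restriction of $s$ to a member of $\mathcal D$ contained in $\operatorname{dom}s$. For fixed $s$ there are only countably many such members. So $Nt(2^\lambda)\le\aleph_1$. $\blacksquare$

## Appendix. Higher Suslin lines

The *Noetherian $\pi$-type* $\pi Nt$ is defined like $Nt$, with $\pi$-bases in place of bases. Write $c$ for cellularity and $d$ for density. A *$\kappa$-Suslin line* is a complete linearly ordered space $L$ without isolated points such that $c(L)\le\kappa<d(L)$.

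Milovich [5, Theorem 2.26] proved that an $\aleph_0$-Suslin line has uncountable Noetherian $\pi$-type. Spadaro proved that every $\kappa$-Suslin line satisfies $\pi Nt(L)\le\kappa^+$. Using Hajnal's free set lemma, he obtained equality for $\kappa<\aleph_\omega$, and he asked whether equality always holds [8, Theorem 2.3, Corollary 2.6, Question 2.7]. The classical construction of a tree of intervals from a Suslin line shows that it does.

**Theorem 3.** *Let $\kappa$ be an infinite cardinal and let $L$ be a linearly ordered topological space with $c(L)\le\kappa<d(L)$. Then $\pi Nt(L)=\kappa^+$.*

*Proof. Lower bound.* Let $\mathcal P$ be a $\pi$-base. By recursion on $\alpha<\kappa^+$, choose
$$x_\alpha\in I_\alpha\subseteq P_\alpha\in\mathcal P,$$
where $I_\alpha$ is an open interval (possibly unbounded), and $P_\alpha$ contains neither $x_\beta$ nor an endpoint of $I_\beta$ for any $\beta<\alpha$. This is possible because a set of at most $\kappa$ points is not dense. The points $x_\alpha$ ensure that the $P_\alpha$ are distinct. For $\beta<\alpha$, convexity gives either $I_\alpha\subseteq I_\beta$ or $I_\alpha\cap I_\beta=\emptyset$.

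Let $T_\alpha=\{\beta<\alpha:I_\alpha\subseteq I_\beta\}$, and let $r(\alpha)$ be its order type. If $\beta\in T_\alpha$, then $T_\beta\cup\{\beta\}\subseteq T_\alpha$, so $r(\beta)<r(\alpha)$. Hence distinct indices with the same value of $r$ give disjoint intervals, and $r$ takes each value at most $\kappa$ times. As there are $\kappa^+$ indices, $r(\alpha)\ge\kappa$ for some $\alpha$.

A member of $\mathcal P$ contained in this $I_\alpha$ is contained in the $\kappa$ distinct sets $P_\beta$ with $\beta\in T_\alpha$. Thus $\pi Nt(L)\ge\kappa^+$.

*Upper bound.* We use Kurepa's classical inequality $d(L)\le c(L)^+$ for linearly ordered spaces (see [2]). Let $D$ be a dense set of size $\kappa^+$. The isolated singletons, together with the non-empty open intervals with endpoints in $D$, form a $\pi$-base. Enumerate it as $\{U_\alpha:\alpha<\kappa^+\}$.

Keep $U_\alpha$ exactly when it includes no $U_\beta$ with $\beta<\alpha$. The first $U_\alpha$ contained in a given non-empty open set is kept, so the kept sets form a $\pi$-base. If $U_\alpha\subseteq U_\gamma$ and $U_\gamma$ is kept, then $\gamma\le\alpha$. So each kept set has at most $\kappa$ kept supersets, and $\pi Nt(L)\le\kappa^+$. $\blacksquare$
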